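\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\e}{\,{\rm e}}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\Gs}{\Gamma_{\rm str}}
\newcommand{\vol}{\int d^2\xi\sqrt{\hat g}\,}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{15mm}
\begin{center}
{\large\bf Two-Dimensional Dilaton Gravity to All Orders \\[2mm]
in the Semiclassical Expansion} \\[25mm]
{\bf Abstract}\\[1cm]
\parbox{13cm}{\hspace{5mm}
The fixed-area partition function of two-dimensional dilaton gravity,
previously known to one loop, is studied to all orders in the expansion
around matter central charge $c=-\infty$. On Riemann surfaces of any Euler
number $\chi$ we sum the leading and next-to-leading logarithms of the area
$A$ and obtain the complete two-loop area dependence. For $\chi\ne0$ the
one-loop power law fails: the logarithm of the partition function contains a
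term $3\chi(\ln A)^2/(c-24)$, which no local counterterm removes. We also
determine the large-order behavior of the leading logarithms. For
dilaton-dependent measures we correct the one-loop string susceptibility and
show that the power law always fails at two or three loops.}
\end{center}
\vfill
\newpage
%
%
The dilaton gravity of refs.\ \cite{CGHS} is one of the few theories with
black holes in which the path integral over the metric is tractable. A basic
quantity is the partition function of closed surfaces with a given area $A$.
In ordinary two-dimensional gravity it scales as $A^{\Gs-3}$ \cite{KPZ,DDK},
and the string susceptibility $\Gs$ is the standard means of comparing
different quantizations.
\par
Dilaton gravity was formulated as a conformal field theory in refs.\
\cite{STR,ABC}, and with more general measures in ref.\ \cite{MSTU}. To test
this formulation Tanii \cite{TANII} expanded the original path integral around
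a saddle point for $c\to-\infty$, as had been done for ordinary gravity
\cite{ZAM}. At one loop he found
\begin{equation}
\Gs=2-\kappa\chi,\qquad \kappa=\frac{24-c}{12},
\label{oneloop}
\end{equation}
which is also the value given by the conformal field theory. To our knowledge
this calculation has not been taken further. For ordinary gravity two-loop
results exist \cite{BL,MUHL}. There the $(\ln A)^2$ terms cancel, while the
coefficient of $\ln A$ depends on finite counterterms \cite{BL}. In dilaton
gravity the classical cosmological term must receive corrections \cite{RT},
and a new arbitrary function enters at each order \cite{GS}. It is therefore
not obvious that anything definite can be said about higher orders.
\par
In this paper we show that the highest power of $\ln A$ at every order is
independent of these functions, and we compute it. We also sum the
next-to-leading logarithms, which completes the two-loop area dependence. The
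result is not a power law: the susceptibility depends on the area, and the
agreement with the conformal field theory ends at one loop. We then determine
the growth of the series at large orders. Finally we treat the general
measures of ref.\ \cite{TANII} and answer the question raised at the end of
that paper. All our statements concern the perturbation series around the
saddle point at fixed moduli.
\par
%
%
We use the conventions of ref.\ \cite{TANII}. On a closed Euclidean surface of
genus $h$, with $\chi=2-2h$, the action and the area are
\begin{equation}
S=\frac1{2\pi}\int d^2\xi\sqrt g\e^{-2\phi}
\left(R_g+4(\partial\phi)^2+2\mu\right)+S_{\rm M},\qquad
{\cal A}=\int d^2\xi\sqrt g\e^{-2\phi},
\end{equation}
where $S_{\rm M}$ describes conformal matter of central charge $c$. We put
$g_{\alpha\beta}=\e^{2\rho}\hat g_{\alpha\beta}$ and integrate out the matter
and the ghosts. Dropping $A$-independent factors, here and below, we have at
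fixed moduli
\begin{gather}
\tilde Z_\chi(A)=\e^{-\mu A/\pi}\int\D\rho\,\D\phi\;
\delta({\cal A}-A)\e^{-S_{\rm eff}},
\label{partition}\\
S_{\rm eff}=\frac1{2\pi}\vol\Bigl[\e^{-2\phi}\left(R_{\hat g}
-4\partial\phi\cdot\partial\rho+4(\partial\phi)^2\right)
+\gamma\left((\partial\rho)^2+R_{\hat g}\,\rho\right)\Bigr],
\label{effaction}
\end{gather}
with $\gamma=(26-c)/12$. The saddle point of ref.\ \cite{TANII} has constant
curvature and $\e^{-2\phi}=\gamma/2$. Near it we use the free fields of refs.\
\cite{ABC},
\begin{equation}
X=\rho-\frac z2+\frac12\ln\frac\gamma2,\qquad
Y=\frac12\int_0^z dz'\sqrt{\frac{1+z'}{1-z'}},\qquad
z=1-\frac2\gamma\e^{-2\phi}.
\label{fields}
\end{equation}
Substitution gives, up to a constant in the action,
\begin{gather}
S_{\rm eff}=\frac\gamma{2\pi}\vol\left[(\partial X)^2+(\partial Y)^2
+R_{\hat g}X\right],\qquad {\cal A}=\vol\e^{2X}U(Y),
\label{free}\\
U=(1-z)\e^{z}=1-2Y^2+\tfrac43Y^3-\tfrac43Y^4+\cdots .
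\label{U}
\end{gather}
Thus $1/\gamma$ counts loops.
\par
%
%
Beyond one loop, eq.\ (\ref{partition}) has a meaning only after counterterms
are specified. We treat together all choices allowed by power counting and
general covariance, in the framework of refs.\ \cite{RT,GS}. By a quantization
of the model we mean a renormalized sigma model of two fields $\varphi^i$ with
action and area
\begin{equation}
\frac\gamma{2\pi}\vol\left[G_{ij}(\varphi)\,\partial\varphi^i\cdot
\partial\varphi^j+R_{\hat g}\Psi(\varphi)\right],\qquad \vol V(\varphi),
\label{sigma}
\end{equation}
subject to two conditions. First, $G_{ij}$, $\Psi$ and $V$ are power series in
$1/\gamma$ whose leading terms are given by eq.\ (\ref{free}). Second, the
theory, including the matter and the ghosts, does not depend on the Weyl factor
of $\hat g_{\alpha\beta}$. As in ref.\ \cite{TANII}, a $\mu$-independent
potential in the action is tuned to zero.
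\par
These conditions keep the action free. To all orders, Weyl invariance of a
sigma model requires
\begin{equation}
\nabla_i\nabla_j\Psi+\gamma^{-1}E_{ij}=0,
\end{equation}
where $E_{ij}$ is a series in $1/\gamma$ each term of which contains the
curvature $R_G$ of $G_{ij}$ or its derivatives \cite{TSE}. If
$R_G=O(\gamma^{-n})$, then $\nabla_i\nabla_j\Psi=O(\gamma^{-n-1})$. The identity
$\nabla^j\nabla_i\nabla_j\Psi-\nabla_i\nabla^2\Psi=\frac12R_G\nabla_i\Psi$ and
$\nabla_i\Psi\ne0$ then give $R_G=O(\gamma^{-n-1})$. By induction $G_{ij}$ is
flat and $\Psi$ is linear. (The classical version of this argument appears in
ref.\ \cite{GS}.) After a redefinition of $X$ and $Y$ of order $1/\gamma$, the
action is therefore that of eq.\ (\ref{free}) with $\gamma$ replaced by a
constant $\kappa$. Its central charge $2+12\kappa$ must equal $26-c$, so
$\kappa$ has the value in eq.\ (\ref{oneloop}). From now on we expand in
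$1/\kappa$.
\par
It remains to find $V$. The propagators behave as
$-\frac1{2\kappa}\ln|\xi-\xi'|$ at small geodesic distance $|\xi-\xi'|$. With a
cutoff length $\epsilon$ the renormalized operator is
${:}V{:}=\exp[\frac{\ln\epsilon}{4\kappa}(\partial_X^2+\partial_Y^2)]V$. A Weyl
transformation acts as $\hat g\to\e^{2\omega}\hat g$, $X\to X-\omega$,
$\epsilon\to\e^{\omega}\epsilon$. The area is invariant precisely when the
familiar tachyon equation \cite{RT,GS}
\begin{equation}
(\partial_X-2)V=\frac1{4\kappa}\left(\partial_X^2+\partial_Y^2\right)V
\label{tachyon}
\end{equation}
holds. Order by order in $1/\kappa$ it determines $V$ from
\begin{equation}
V(0,Y)=U(Y)+\sum_{n\ge1}\kappa^{-n}U_n(Y).
\end{equation}
The functions $U_n$ are arbitrary, but they are the same for all surfaces. They
contain the whole ambiguity of the quantization. To solve eq.\ (\ref{tachyon})
we write $V=\e^{2X}T(Y,X/\kappa)$ with $T(Y,t)=\sum_n\kappa^{-n}T_n(Y,t)$. Then
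\begin{equation}
(\partial_t-H)T_n=\partial_tT_{n-1}+\tfrac14\partial_t^2T_{n-2},\qquad
H=1+\tfrac14\partial_Y^2,
\end{equation}
with $T_{-1}=T_{-2}=0$. In particular,
\begin{equation}
T_0=\e^{tH}U,\qquad T_1=t\,\partial_tT_0+\e^{tH}U_1.
\label{T}
\end{equation}
All functions of $t$ are understood as formal power series.
\par
%
%
We now turn to the area dependence. We choose $\hat g_{\alpha\beta}$ to have
unit area and constant curvature $R_{\hat g}=4\pi\chi$. The shift
$X\to X+\frac12\ln A$ \cite{DDK} gives
\begin{gather}
\tilde Z_\chi(A)=A^{-\kappa\chi-1}\e^{-\mu A/\pi}\,I(t),\qquad
t=\frac{\ln A}{2\kappa},
\label{shift}\\
I(t)=\int\D X\,\D Y\;\delta\left(\vol{:}\e^{2X}T(Y,t+X/\kappa){:}-1\right)
\e^{-S_{\rm eff}}.
\label{I}
\end{gather}
Thus $\ln A$ acts as a renormalization group time, as in refs.\ \cite{RG}. We
expand $I(t)$ in $1/\kappa$ at fixed $t$. Each order of this expansion sums
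infinitely many loops of the expansion at fixed $A$.
\par
Let $X=X_0+x$, where $X_0$ is constant and $x$ has zero mean, and let
$W=\ln T_0$. The curvature term in the action is $2\kappa\chi X_0$. For
constant fields the constraint gives $-2X_0=W(Y,t)$ at leading order. The
saddle point is therefore $x=0$, $Y=Y_*(t)$, where
\begin{equation}
W'(Y_*(t),t)=0,\qquad Y_*(0)=0.
\end{equation}
Primes and dots denote derivatives in $Y$ and $t$. The solution exists and is
unique because $W''(0,0)=-4\ne0$. We define
\begin{equation}
F(t)=W(Y_*(t),t),\qquad r(t)=-\tfrac14W''(Y_*(t),t).
\label{Fr}
\end{equation}
Since $\dot W=1+\frac14(W''+W'^2)$, they satisfy
\begin{equation}
\dot F=1-r,\qquad F(0)=0.
\label{Fdot}
\end{equation}
\par
Next we put $Y=Y_*+y$, where $y$ includes its constant mode. We integrate over
$X_0$ first \cite{ZERO}, using the delta function. Counting $x$ and $y$ as
$O(\kappa^{-1/2})$ and expanding the logarithm of the constraint, we find
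\begin{equation}
-2X_0=F+2\vol{:}(x^2-ry^2){:}
+\frac1\kappa\left(t\dot F-\tfrac12F\dot F+q\right)+O(\kappa^{-3/2}),
\label{zeromode}
\end{equation}
where $q(t)$ is the value of $(\e^{tH}U_1)/T_0$ at $Y_*(t)$. The term
$-\frac12F\dot F$ comes from $X/\kappa$ in the argument of $T$, and
$t\dot F+q$ comes from $T_1$. The Jacobian is $\frac12$ at leading order. The
quadratic action is
\begin{equation}
\frac\kappa{2\pi}\vol\left[\,x(\Delta-4\pi\chi)x
+y(\Delta+4\pi\chi r)y\,\right],
\label{quadratic}
\end{equation}
where $\Delta\ge0$ is the Laplacian and the mass terms are normal ordered.
\par
A few modes need comment. On the sphere the three modes of $x$ with
$\Delta=8\pi$ are set to zero by fixing the conformal Killing group
\cite{MUHL}. The Faddeev--Popov determinant depends only on $x$ and is constant
at this order. For $h\ge2$ a finite number of modes of $y$ are negative, and
rotating their contours gives an $A$-independent phase. We assume that
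$\Delta+4\pi\chi r(0)$ is invertible, as is already needed at one loop. On the
torus every constant $Y$ is a saddle point and should be counted among the
moduli. Then $I(t)$ is constant up to $O(1/\kappa)$, and the results below hold
with $\chi=0$. We may thus suppose $\chi\ne0$.
\par
The higher terms in eq.\ (\ref{zeromode}) and in the Jacobian are products of
integrals of ${:}x^jy^k{:}$. Their coefficients are power series in $t$ and
$1/\kappa$. Every graph built from them is finite, because self-contractions
are subtracted and products of logarithms are integrable. The exponent has an
overall factor $\kappa$, so the connected graphs sum to
\begin{equation}
\ln I(t)=\kappa\chi F(t)+\sum_{n\ge1}\kappa^{1-n}f_n(t),
\label{structure}
\end{equation}
where each $f_n$ is a power series in $t$ independent of $\kappa$.
\par
To obtain $f_1$ we note that the Gaussian integral over $x$ does not depend on
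$t$. The logarithm of the one over $y$ has $r$-derivative
$-2\kappa\chi\int\langle{:}y^2{:}\rangle=-\frac12\chi\,\G(r)$, where
\begin{equation}
\G(r)=\vol\lim_{\xi'\to\xi}\left[4\pi(\Delta+4\pi\chi r)^{-1}(\xi,\xi')
+\ln|\xi-\xi'|^2\right].
\end{equation}
Therefore, up to a constant,
\begin{equation}
f_1(t)=\chi\left[\,t\dot F-\frac12F\dot F+q(t)
-\frac12\int_{r(0)}^{r(t)}dr\,\G(r)\right].
\label{fone}
\end{equation}
The function $\G$ follows from standard formulas. Let $s(1-s)=2r$, and let
$\theta$ be the distance in units of the curvature radius
$(2\pi|\chi|)^{-1/2}$. The Green function is
$\frac1{4\pi}\Gamma(s)\Gamma(1-s)\,{}_2F_1(s,1-s;1;\cos^2\frac\theta2)$ on the
sphere and $\frac1{2\pi}Q_{s-1}(\cosh\theta)$ on the hyperbolic plane. For
$h\ge2$ and unit curvature radius, the nontrivial images contribute
$(2s-1)^{-1}\partial_s\ln Z_{\rm S}(s)$ to its trace, where $Z_{\rm S}$ is the
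Selberg zeta function \cite{SEL}. Taking $\theta\to0$ we get
\begin{equation}
\G(r)=2\psi(1)-\ln\frac{\pi|\chi|}2-
\begin{cases}
\psi(s)+\psi(1-s) & (h=0),\\[2mm]
2\psi(s)-\dfrac{2\,\partial_s\ln Z_{\rm S}(s)}{|\chi|(2s-1)} & (h\ge2),
\end{cases}
\label{G}
\end{equation}
where $\psi$ is the digamma function.
\par
The function $r(t)$ can be computed without finding $Y_*$. We take
$p=-\frac12W'$ as the independent variable and put $K(p,t)=-\frac14W''$. Then
$\partial_Y=2K\partial_p$ and $\dot W=1-K+p^2$. At fixed $Y$ it follows that
$\dot p=K(\partial_pK-2p)$ and $\dot K=K\partial_p\dot p$. Subtracting
$\dot p\,\partial_pK$ we obtain, at fixed $p$,
\begin{equation}
\partial_tK=K^2\left(\partial_p^2K-2\right),\qquad r(t)=K(0,t).
\label{flow}
\end{equation}
At $t=0$, eqs.\ (\ref{fields}) and (\ref{U}) give $p=z/\sqrt{1-z^2}$ and
\begin{equation}
K(p,0)=(1+p^2)^2-p\,(1+p^2)^{3/2}.
\label{initial}
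\end{equation}
Iteration of eq.\ (\ref{flow}) at $t=0$ yields
\begin{align}
\partial_tK&=2-13p+40p^2-\tfrac{181}2p^3+156p^4+\cdots,\nonumber\\
\partial_t^2K&=88-799p+3904p^2+\cdots,\qquad \partial_t^3K=8816+\cdots .
\end{align}
By eq.\ (\ref{Fdot}) this means
\begin{equation}
F(t)\equiv\sum_nF_nt^n=-t^2-\frac{44}3t^3-\frac{1102}3t^4+\cdots .
\label{Fseries}
\end{equation}
\par
%
%
Eqs.\ (\ref{shift}) and (\ref{structure}) now give our main result,
\begin{equation}
\tilde Z_\chi(A)={\rm const.}\times A^{-\kappa\chi-1}\e^{-\mu A/\pi}
\exp\left[\kappa\chi F(t)+f_1(t)+O(\kappa^{-1})\right],
\label{main}
\end{equation}
where $t=\ln A/2\kappa$ is held fixed, and $F$ and $f_1$ are given by eqs.\
(\ref{T}), (\ref{Fr}) and (\ref{fone}). The susceptibility, defined as
$3+d\ln(\e^{\mu A/\pi}\tilde Z_\chi)/d\ln A$, depends on the area:
\begin{equation}
\Gs(A)=2-\kappa\chi+\frac\chi2\bigl(1-r(t)\bigr)+\frac{\dot f_1(t)}{2\kappa}
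+O(\kappa^{-2}).
\label{running}
\end{equation}
At fixed $A$ and for $n\ge2$, the $n$-loop term of $\ln\tilde Z_\chi$ is
$\kappa^{1-n}$ times a polynomial in $\ln A$. Its highest term is
$2^{-n}\chi F_n(\ln A)^n$, which contains none of the counterterms $U_k$. To
two loops we have, with $w=\dot q(0)$,
\begin{align}
\ln\tilde Z_\chi(A)={}&{\rm const.}-\frac\mu\pi A-(\kappa\chi+1)\ln A
\nonumber\\
&+\frac{3\chi}{c-24}\left[(\ln A)^2+2\bigl(\G(1)-w\bigr)\ln A\right]
+O(c^{-2}).
\label{twoloop}
\end{align}
The first line is the result of ref.\ \cite{TANII}. In the second line the
counterterms enter only through the number $w$, which is common to all genera
and moduli. Hence for $\chi\ne0$ no quantization of the model gives a power
law. The factor $\e^{\kappa\chi F}$ is independent of the moduli and can be
taken outside the integral over them, whose convergence we do not discuss.
\par
The origin of the leading logarithms can also be seen without eq.\
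(\ref{tachyon}). Suppose that we keep the classical area and use a fixed cutoff
in the saddle point metric, as in the one-loop calculation. Each
self-contraction of $X$ or $Y$ then contains $\ln A/4\kappa=t/2$. Their sum
turns $\e^{2X}U$ into
$\exp[\frac t4(\partial_X^2+\partial_Y^2)]\e^{2X}U=\e^{2X}T_0$, in agreement
with eq.\ (\ref{I}).
\par
%
%
Let us next determine $F_n$ for large $n$. We first need the Taylor
coefficients of $U=\sum_mu_mY^m$. With $z=-\cos\vartheta$, eq.\ (\ref{fields})
becomes
\begin{equation}
Y+\ell=\tfrac12(\vartheta-\sin\vartheta),\qquad \ell=\frac{\pi-2}4 .
\end{equation}
The derivative $d\vartheta/dY=2/(1-\cos\vartheta)$ is bounded as long as
$Y+\ell$ stays away from the multiples of $\pi$. Hence $\vartheta$ and $U$
continue analytically to the disk $|Y|<\pi-\ell$ cut along $Y\le-\ell$. Near
the branch point $Y+\ell\simeq\vartheta^3/12$, so that
\begin{equation}
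U=\e^{-1}\left[2+18^{1/3}(Y+\ell)^{2/3}\right]+O\bigl((Y+\ell)^{4/3}\bigr).
\end{equation}
For a function analytic in such a cut disk, the expansion at the branch point
determines the asymptotics of the Taylor coefficients term by term \cite{FO}.
Thus
\begin{equation}
u_m\sim\frac{(18\ell^2)^{1/3}}{{\rm e}\,\Gamma(-\frac23)}\,
(-\ell)^{-m}\,m^{-5/3}.
\label{um}
\end{equation}
Since $Y_*=O(t)$, we put $Y=t\eta$. Eq.\ (\ref{T}) then gives
\begin{equation}
\e^{-t}\,T_0(t\eta,t)=\sum_nP_n(\eta)\,t^n,\qquad
P_n(\eta)=\sum_{j=0}^n\frac{(2n-j)!\,u_{2n-j}}{4^{n-j}(n-j)!\,j!}\,\eta^j,
\end{equation}
with $P_0=1$, $P_1=-1$ and $P_2=-1+2\eta-2\eta^2$. For large $n$ the
coefficient of $\eta^j$ in $P_n(\eta)/P_n(0)$ is
\begin{equation}
\frac{4^j}{j!}\,\frac{u_{2n-j}}{u_{2n}}\prod_{i=0}^{j-1}\frac{n-i}{2n-i}.
\end{equation}
By eq.\ (\ref{um}) it tends to $(-2\ell)^j/j!$, and its modulus is at most a
constant times $(2\ell)^j/j!$ for all $j\le n$. Therefore
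$P_n(\eta)/P_n(0)\to\e^{-2\ell\eta}$ uniformly for $|\eta|\le1$.
\par
To pass to the critical value we adapt an estimate of Bender \cite{BENDER}. We
have
\begin{equation}
\e^{F-t}=1-t+t^2\,{\cal C}\Bigl[P_2+\sum_{n\ge1}t^nP_{n+2}\Bigr],
\end{equation}
where ${\cal C}[P]$ is the critical value of $P$ near $\eta=\frac12$. By the
implicit function theorem, ${\cal C}$ is analytic near $P_2$ on the space of
bounded holomorphic functions on the unit disk. Its first derivative is
evaluation at $\eta=\frac12$, and its $k$-linear Taylor term has norm at most
$M^k$ for some $M$. The norm of $P_{n+2}$ is $O(b_n)$, where
$b_n=n!\,n^{-1/6}\ell^{-2n}$. The sum $\sum_{j=1}^{n-1}b_jb_{n-j}$ is dominated
by its end terms, and so is at most $Nb_{n-1}$ for some $N$. By induction on
$k$,
\begin{equation}
\sum_{\substack{n_1+\cdots+n_k=n\\ n_i\ge1}}b_{n_1}\cdots b_{n_k}
\le N^{k-1}b_{n-k+1}.
\end{equation}
Any exponential in $k$ is $O(b_{k-1})$. The terms with $k\ge2$ therefore
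contribute $O(\sum_kb_{k-1}b_{n-k+1})=O(b_{n-1})$ to the coefficient of $t^n$
in ${\cal C}$. This is smaller than the linear term by a factor of order $1/n$.
The same estimate shows that taking the logarithm of $\e^{F-t}$ does not change
the leading asymptotics. We conclude that $F_n\sim\e^{-\ell}P_n(0)$, that is,
\begin{equation}
F_n\sim\frac{(18\ell^2)^{1/3}\e^{-1-\ell}}{\sqrt\pi\;\Gamma(-\frac23)}\;
\frac{\Gamma(n+\frac12)}{(2n)^{5/3}}\left(\frac4{\pi-2}\right)^{2n}.
\label{large}
\end{equation}
For $n=2,3,4$ the right-hand side is about $-0.88$, $-13.7$ and $-364$, already
close to the coefficients in eq.\ (\ref{Fseries}). Thus the leading logarithm
is present at every sufficiently high order, and the series diverges. Since the
$F_n$ are eventually all negative, its Borel transform is singular on the
positive axis at $\ell^2$. The number $\ell$ is the distance in field space
from the saddle point to $\e^{-2\phi}=\gamma$, where the kinetic term in eq.\
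(\ref{effaction}) degenerates. The same degeneracy causes the singularity of
semiclassical black holes \cite{SING}.
\par
%
%
We can now see why the one-loop result agreed with refs.\ \cite{ABC}. In our
variables their cosmological term is $\e^{2(X-iY)}$, an exact solution of eq.\
(\ref{tachyon}). It is chosen to match the classical term for
$\e^{-2\phi}\gg\gamma$, far from the saddle point. Its real part
$\e^{2X}\cos2Y$ is also a solution and has a saddle point at $Y=0$. For this
operator $T=\cos2Y$ does not depend on $t$, so eq.\ (\ref{shift}) gives the
susceptibility (\ref{oneloop}) to all orders. The one-loop approximation sees
$U$ only through $r(0)$, and by eq.\ (\ref{U}) the functions $U$ and $\cos2Y$
agree up to order $Y^2$. They differ in the cubic and quartic terms, which
first contribute at two loops. Hence the conformal field theory, although Weyl
invariant, does not describe the path integral (\ref{partition}) around this
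saddle point.
\par
%
%
We finally consider the dilaton-dependent measures of ref.\ \cite{TANII}. If a
part $\gamma_i$ of the anomaly $\gamma$ is defined with the metric
$\e^{2\alpha_i\phi}g_{\alpha\beta}$, the action (\ref{effaction}) acquires the
term
\begin{equation}
\frac1{2\pi}\vol\left[a(\partial\phi)^2+2b\,\partial\phi\cdot\partial\rho
+bR_{\hat g}\,\phi\right],
\end{equation}
where $a=\sum_i\gamma_i\alpha_i^2$ and $b=\sum_i\gamma_i\alpha_i$. If $a$ and
$b$ stay finite as $\gamma\to\infty$, as in ref.\ \cite{STR}, this term is among
the corrections allowed in eq.\ (\ref{sigma}). Eqs.\ (\ref{main}),
(\ref{twoloop}) and (\ref{large}) then hold unchanged. We therefore keep
$a/\gamma$ and $b/\gamma$ fixed, and put
\begin{equation}
B=\gamma+b,\qquad C=\gamma+a+2b,\qquad r_0=B/C.
\end{equation}
We assume $B>0$ and $C\ne0$, so that the saddle point $\e^{-2\phi}=B/2$ is real
and the kinetic term is nondegenerate there. Let
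$\Phi=\e^{-2\phi}+B\phi+{\rm const.}$ vanish at this point, and write
$\Phi_\phi=d\Phi/d\phi$. The action and the area again take the form
(\ref{free}), with
\begin{equation}
X=\rho-\phi+\frac\Phi\gamma,\qquad
dY=\frac1\gamma\sqrt{\gamma C-\Phi_\phi^2}\;d\phi,\qquad U=\e^{-2\Phi/\gamma}.
\end{equation}
For $C<0$ the contour of $\phi$ is rotated so that $Y$ is real. The derivation
of eqs.\ (\ref{flow}), (\ref{main}) and (\ref{running}) used only $U(0)=1$,
$U'(0)=0$ and $U''(0)\ne0$. Only the initial condition of the flow changes. We
have $p=\Phi_\phi/\sqrt{\gamma C-\Phi_\phi^2}$ and
$K=(1+p^2)^2\,\Phi_{\phi\phi}/2C$. With $\Phi_{\phi\phi}=2(B-\Phi_\phi)$ this
gives
\begin{equation}
K(p,0)=r_0(1+p^2)^2-\sqrt{\gamma/C}\;p\,(1+p^2)^{3/2}.
\label{minitial}
\end{equation}
\par
Since $r(0)=r_0$, eq.\ (\ref{running}) gives at one loop
\begin{equation}
\Gs=\left[\frac{c-24}{12}+\frac{6(a+b)}{26-c+12a+24b}\right]\chi+2.
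\label{msusceptibility}
\end{equation}
In eq.\ (32) of ref.\ \cite{TANII} the second term in the bracket has an extra
factor $B/2$. The method of that paper also gives eq.\
(\ref{msusceptibility}), once $A$ is distinguished from the geometric area
$\bar A=2A/B$ of the saddle point metric. In that metric the fluctuation
operators are $\Delta-4\pi\nu\chi/\bar A$ with $\nu=1$ and $\nu=-r_0$. The
constant term in the trace of the heat kernel is $\chi/6+\nu\chi$, so each
operator contributes $\bar A^{\chi/12+\nu\chi/2}$. Together with the classical
factor $A^{-\gamma\chi}$ and the factor $A^{-1}$ from the delta function, this
is eq.\ (\ref{msusceptibility}). Reading off $\nu$ with $A$ in place of
$\bar A$ multiplies both values by $B/2$, which is harmless when $a+b=0$.
\par
As a further check, eq.\ (\ref{tachyon}) has the exact solution
$\e^{\alpha X}\cos(2\sqrt{r_0}\,Y)$ with
$\alpha=2\kappa-2\sqrt{\kappa^2-2\kappa+r_0}$. For this operator the scaling
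argument of refs.\ \cite{DDK} gives
\begin{equation}
\Gs=2-\frac{2\kappa\chi}\alpha
=2-\kappa\chi+\frac\chi2(1-r_0)+\frac\chi{4\kappa}(1-r_0^2)+O(\kappa^{-2}).
\end{equation}
Eqs.\ (\ref{fone}) and (\ref{running}), with $r(t)=r_0$ and $q=0$, reproduce
all these terms.
\par
Beyond one loop, eqs.\ (\ref{flow}) and (\ref{minitial}) give
\begin{align}
\dot r(0)&=2r_0^2(2r_0-1),\nonumber\\
\ddot r(0)&=4r_0^2\left[22r_0^3-12r_0^2+2r_0+(11r_0-1)\,\gamma/C\right].
\end{align}
The $A$-dependent two-loop term of $\ln\tilde Z_\chi$ is therefore
\begin{equation}
\frac\chi{4\kappa}\Bigl[r_0^2(1-2r_0)\left((\ln A)^2+2\,\G(r_0)\ln A\right)
+(1-r_0^2+2w)\ln A\Bigr].
\label{mtwoloop}
\end{equation}
The double logarithm vanishes only for $r_0=\frac12$. In that case $C=2B>0$,
and the leading three-loop term
\begin{equation}
-\frac{\chi\,\ddot r(0)}{48\kappa^2}(\ln A)^3
=-\frac\chi{64\kappa^2}\left(1+\frac{6\gamma}C\right)(\ln A)^3
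\end{equation}
cannot vanish. Thus for $\chi\ne0$ the power law fails at two or three loops
for every measure in this range, whatever the counterterms.
\par
This settles the comparison proposed at the end of ref.\ \cite{TANII}. The
conformal field theory has the same free action and cosmological term for all
$a$ and $b$ \cite{MSTU}, and so always leads to eq.\ (\ref{oneloop}). For
$\chi\ne0$ the semiclassical expansion agrees with it at one loop only if
$(a+b)/\gamma\to0$, and even then it disagrees at two loops. We have not
determined the behavior for $A\to\infty$ at finite $c$. Eq.\ (\ref{large})
suggests that it depends on how the path integral is defined where the kinetic
term degenerates.
%
%
\newpage
\end{document}
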